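\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\newtheorem*{thmA}{Theorem~\ref{thm:alg} (restated)}
\newtheorem*{thmB}{Theorem~\ref{thm:hard} (restated)}

\DeclareMathOperator{\unc}{unc}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\wdt}{wdt}
\DeclareMathOperator{\Enc}{Enc}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\np}{{\sf NP}}

\begin{document}
\title{Perfect phylogenies from mixed samples:\\ the approximation threshold of conflict-free row splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
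The minimum conflict-free row split (MCRS) problem arises in the reconstruction of tumor phylogenies from mixed samples. Hujdurovi\'c, Husi\'c, Milani\v c, Rizzi, and Tomescu (ACM TALG 2018) proved it APX-hard and approximated it within the height, and within the width, of the input matrix. They asked for its exact approximability, and in particular whether a constant ratio is possible.

We answer both questions. Let $N$ be the total number of rows and columns. We show that (i) for every $\eps>0$, the ratio $\eps\log N+O_\eps(1)$ is achievable in deterministic polynomial time, (ii) under the Exponential Time Hypothesis, no ratio $o(\log N)$ is achievable in polynomial time, and (iii) on matrices of fixed height $h$, it is NP-hard to approximate the problem within $\Omega(h)$. The last bound is optimal up to a constant factor, and it excludes every constant ratio unless ${\sf P}=\np$.
\end{abstract}

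\section{Introduction}

A \emph{perfect phylogeny} is an evolutionary tree in which each binary character is gained once and never lost. The rows of a binary matrix can be placed at the leaves of such a tree exactly when the matrix is conflict-free, in the sense defined below. A tumor sample usually mixes several cell populations, so what is observed is the bitwise OR of several leaves. Hajirasouliha and Raphael~\cite{HR} proposed to undo this mixing as economically as possible. We use the formulation of~\cite{HKMRT}.

\begin{definition}
A binary matrix is \emph{conflict-free} if no pair of its columns displays all three patterns $(1,1)$, $(1,0)$, $(0,1)$. A \emph{row split} of a binary matrix $M$ is obtained by replacing each row $r$ with binary rows whose bitwise OR is $r$. The least number of rows in a conflict-free row split of $M$ is denoted by $\gamma(M)$.
\end{definition}

\begin{center}
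\fbox{\parbox{0.93\linewidth}{\noindent
{\sc MinimumConflict-FreeRowSplit (MCRS):}\\[.8ex]
\begin{tabular}{rl}
{\em Input:} & A matrix $M\in\{0,1\}^{m\times n}$.\\
{\em Task:} & Find a conflict-free row split of $M$ with $\gamma(M)$ rows.
\end{tabular}}}
\end{center}

Put $N=m+n$. The \emph{support} of a column is the set of rows in which it has a $1$. The \emph{height} $h(M)$ and the \emph{width} $\wdt(M)$ are the largest sizes of a chain and of an antichain of supports under inclusion. Hujdurovi\'c et al.~\cite{HHMRT} proved that MCRS is APX-hard and that it can be approximated within $h(M)$ and within $\wdt(M)$. Closing the gap between these results was their main open problem.

\medskip
\noindent{\bf Our results and techniques.}
We close the gap. Assuming the Exponential Time Hypothesis (ETH), every positive multiple of $\log N$ is achievable in polynomial time, and nothing of smaller order is.

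\begin{theorem}\label{thm:alg}
For every $\eps>0$, MCRS has a deterministic polynomial-time approximation algorithm with ratio $\eps\log\min\{m,\wdt(M)\}+O_\eps(1)$.
\end{theorem}

\begin{theorem}\label{thm:hard}
There is a constant $c>0$ for which the following holds.
\begin{enumerate}
\item For every sufficiently large fixed $h$, it is \np-hard to approximate $\gamma(M)$ within $ch$ on matrices of height $h$.
\item Under ETH, for every sufficiently small $\eps>0$, no algorithm approximates $\gamma(M)$ within $\eps\log N+O(1)$ in time $O(N^{c\eps^{-1/3}})$. In particular, no polynomial-time algorithm has ratio $o(\log N)$.
\end{enumerate}
\end{theorem}

Both proofs start from the branching formulation of~\cite{HHMRT}.
\begin{itemize}
\item The algorithm solves a linear program for branchings of bounded degree and samples trees from the solution. A minimum cost circulation then reroutes the sampled trees through the columns that they missed.
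\item The reduction stacks $h$ constraint systems so that, on a negative instance, a constant fraction is lost at every level. Stacking them directly would make the matrix too large for $h$ to be of order $\log N$. We therefore let the columns forget old levels, on a schedule under which every arc of a branching still crosses a level that is fully remembered.
\end{itemize}
We also find the exact worst-case ratio, in terms of the width, of the heuristic proposed in~\cite{HHMRT} (Proposition~\ref{prop:linear}).

\medskip
\noindent{\bf Comparison with related work.}
MCRS was proved \np-hard in~\cite{HKMRT}. After~\cite{HHMRT}, Husi\'c et al.~\cite{MIPUP} solved it by integer programming, Sheu and Wang~\cite{SW} gave a fixed-parameter algorithm, and Baghirova, Galby, and Milani\v c~\cite{BGM} gave a polynomial-time algorithm for bounded width. The approximability bounds listed as the state of the art in~\cite{BGM} are still those of~\cite{HHMRT}.\footnote{We recall an announcement of further work by Sheu and Wang on kernelization and approximation for row splitting, which we have not been able to consult. A ratio of $O(\log N)$ by itself is elementary, and we claim no priority for it.} Theorem~\ref{thm:alg} improves the dependence on the width exponentially, whereas Theorem~\ref{thm:hard} shows that the linear dependence on the height is unavoidable.

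Several of our tools are borrowed. Proposition~\ref{prop:linear} uses heavy paths~\cite{ST}. Independent partitions as covering gadgets come from the hardness of set cover~\cite{LY,Feige}, and the use of codeword positions as ground elements comes from distributed PCPs~\cite{KLM}. Lemma~\ref{lem:pcp} is a variant of the parallel Walsh--Hadamard verifier of Guruswami, Lin, Ren, Sun, and Wu~\cite{GLRSW}, to which we add random masks in the manner of zero-knowledge proofs~\cite{GMW}.

\medskip
\noindent{\bf Structure of the paper.}
Section~\ref{sec:forests} extends the branching formulation to forests with repeated sets. Sections~\ref{sec:alg} and~\ref{sec:hard} prove Theorems~\ref{thm:alg} and~\ref{thm:hard}. They are independent of each other, and each has its own parameters. Section~\ref{sec:concl} lists some remaining questions.

\medskip
\noindent{\bf Remark on notation.}
Logarithms are binary, $\subset$ is proper inclusion, and lists may contain repetitions. Matrices have no zero rows, as in~\cite{HHMRT}, and no zero columns, since these do not affect $\gamma$. By the sparsification lemma~\cite{IPZ}, ETH can be stated as follows: for some $\delta_0>0$, satisfiability of 3-CNF formulas with $\nu$ clauses cannot be decided in time $O(2^{\delta_0\nu})$.

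\section{A Formulation in Terms of Forests of Sets}\label{sec:forests}

\begin{definition}
Let $V$ be a finite family of nonempty finite sets. A \emph{$V$-forest} is a rooted forest $F$ in which each node $x$ carries a set $S_x\in V$, with $S_y\subset S_x$ whenever $y$ is a child of $x$. It is \emph{spanning} if every member of $V$ is carried at least once, and a \emph{branching} if every member is carried exactly once.
\end{definition}

We write $|x|=|S_x|$. An element of $S_x$ is \emph{uncovered at $x$} if it belongs to no child of $x$. With $y$ ranging over the children of $x$, put
\[
\unc(x)=|x|-\Bigl|\bigcup_y S_y\Bigr|,\qquad
\ov(x)=\sum_y|y|-\Bigl|\bigcup_y S_y\Bigr|,\qquad
\cost(F)=\sum_x\unc(x).
\]
Let $\beta(V)$ be the least cost of a branching. If $V$ is the family of supports of $M$, we also write $\beta(M)$.

\begin{theorem}[{\cite[Theorem 2.1]{HHMRT}}]\label{thm:equiv}
We have $\gamma(M)=\beta(M)$. A branching $B$ can be converted in polynomial time into a conflict-free row split with $\cost(B)$ rows.
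\end{theorem}

Call two nodes \emph{unrelated} if neither is an ancestor of the other.

\begin{lemma}\label{lem:basic}
Let $F$ be a $V$-forest, and let $R$ be the ratio of the largest to the smallest size of a set in $V$.
\begin{enumerate}[(i)]
\item Deleting a node, and passing its children to its parent if it has one, does not increase the number of nodes at which any given element is uncovered. Hence a spanning forest yields a branching of no greater cost, and $\beta(V')\le\beta(V)$ for $V'\subseteq V$.
\item $\cost(F)=\sum_{x\text{ a root}}|x|+\sum_x\ov(x)$.
\item Pairwise unrelated nodes have total size at most $\cost(F)$.
\item For $t>1$, the nodes that are at least $t$ times smaller than their parents have total size at most $\cost(F)\log R/\log t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), an element that becomes uncovered at the parent was uncovered at the deleted node. For (ii), sum the identity $\unc(x)-\ov(x)=|x|-\sum_y|y|$. For (iii), every element of $S_x$ is uncovered somewhere in the subtree of $x$. For (iv), a path from a root contains at most $\log R/\log t$ of the nodes in question. Group these nodes by how many of them lie above, and apply (iii) to each group.
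\end{proof}

\section{Approximation Algorithms}\label{sec:alg}

We use Dilworth's theorem in Fulkerson's algorithmic form~\cite{Fulkerson}. Partitions of a family $W$ into $j$ chains correspond to matchings of size $|W|-j$ in the bipartite graph that joins a lower copy of $u$ to an upper copy of $v$ whenever $u\subset v$. The least possible $j$ is the width of $W$.

\subsection{The Exact Ratio of Linear Branchings}

A branching is \emph{linear} if its trees are paths, each rooted at an end. Its cost is then the total size of its roots. The heuristic of~\cite{HHMRT} computes a linear branching of minimum cost $\beta_\ell(M)$. The following bound is not needed later, but it shows how far this much simpler algorithm goes.

\begin{proposition}\label{prop:linear}
Every $M$ satisfies $\beta_\ell(M)\le(1+\frac12\log\wdt(M))\,\beta(M)$. Equality is attained for every width that is a power of two.
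\end{proposition}

\begin{proof}
Take an optimal branching with the least number $\lambda$ of leaves. We claim that $\lambda\le\wdt(M)$. The nodes whose subtrees have one leaf form a family $W$, which is partitioned into $\lambda$ paths. If $\lambda>\wdt(M)$, an augmenting path gives a partition of $W$ into $\lambda-1$ chains whose tops are all the old tops but one, say $t$. Substitute these chains for the paths. The cost within $W$ drops by $|t|$. The old parent of $t$, if there is one, gains at most $|t|$ uncovered elements, and it still has a child because it is not in $W$. This contradicts the choice of $\lambda$.

Let $c(x)$ and $\lambda(x)$ be the cost and the number of leaves of the subtree of $x$. At every non-leaf keep one child of maximum $c$, and cut off the others. By Lemma~\ref{lem:basic}(iii), the resulting linear branching costs at most $\beta(M)+\sum_{y\text{ cut}}c(y)$. It suffices to show, by induction, that the cut nodes strictly below $x$ contribute at most $\frac12c(x)\log\lambda(x)$ to this sum.

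Let $x$ have children $y_i$. Put $C=\sum_i c(y_i)\le c(x)$, $p_i=c(y_i)/C$, and $p=\max_i p_i$. The inductive step follows from
\[
\sum_i p_i\log\frac{\lambda(x)}{\lambda(y_i)}\ \ge\ \sum_i p_i\log\frac1{p_i}\ \ge\ 2(1-p).
\]
The first inequality is Gibbs' inequality. The second follows from the concavity of the binary entropy if $p\ge\frac12$, and from $\log(1/p)\ge2(1-p)$ otherwise.

For the dyadic intervals of a set of size $w=2^j$, the width and $\beta$ equal $w$, and $\beta_\ell=w(1+j/2)$; see~\cite[Section 4.3]{HHMRT}.
\end{proof}

\subsection{Arbitrarily Small Multiples of the Logarithm via Circulations}

Fix an integer $k\ge1$ and put
\[
\eta=2^{-k-1},\qquad \zeta=\eta^2,\qquad K=\zeta^{-3},\qquad D=2^{kK+1}.
\]
Let $V$ be a family of nonempty subsets of an $m$-element set. Let $R$ be as in Lemma~\ref{lem:basic}, and write $\beta=\beta(V)$ and $\rho=(\log R)/k$. We will find a spanning forest of cost $O(K+\rho)\beta$.

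The \emph{scale} of a set $v$ is $\lfloor\log|v|/\log(1+\eta)\rfloor$. The number $J$ of scales that occur is at most $2+(\log R)/\eta$, so $\zeta J\le1+\rho$. Partition the sets of each scale into the least possible number of chains. We call these chains \emph{classes}, and write $\|C\|$ for the largest size of a set in the class $C$. Each scale contains an antichain with as many members as the scale has classes, so Lemma~\ref{lem:basic}(iii) gives
\begin{equation}\label{eq:classes}
\zeta\sum_C\|C\|\le2\zeta J\beta\le2(1+\rho)\beta.
\end{equation}

If a node $x$ has a child of its own scale, let $\psi(x)=|x|-|y|$, where $y$ is a largest child. Otherwise let $\psi(x)=\zeta|x|$. In both cases $\psi(x)\le\eta|x|$. We work with the objective
\[
\Phi(F)=K\cost(F)+\sum_x\psi(x).
\]
Its first term will pay for the sampled trees, and its second for rerouting them.

\begin{lemma}\label{lem:degree}
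There is a branching in which every node has at most $D$ children and $\Phi\le(2K+3+3\rho)\beta$.
\end{lemma}

\begin{proof}
Start with an optimal branching. In each scale, the nodes without a child of that scale are pairwise unrelated. Such nodes therefore contribute at most $\zeta J\beta\le(1+\rho)\beta$ to $\sum\psi$.

Let $x$ be any other node, with largest child $y$. If another child $y'$ has $|y'|>2\eta|x|$, then $\ov(x)\ge|S_y\cap S_{y'}|\ge\eta|x|\ge\psi(x)$. If not, then $\psi(x)$ is at most $\unc(x)$ plus the total size of the children of size at most $2^{-k}|x|$. By Lemma~\ref{lem:basic}(ii) and (iv), these nodes contribute at most $(2+\rho)\beta$. Thus $\sum\psi\le(3+2\rho)\beta$.

Now scan the children of each node $x$ in order of nonincreasing size. Keep a child if more than $|x|/D$ of its elements are \emph{new}, that is, lie outside the children kept so far. Cut it off otherwise. At most $D$ children remain, and $\psi(x)$ is unchanged. The increase of $\unc(x)$ is at most the total number of new elements of the cut children.

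A cut child of size more than $2|x|/D$ has fewer new elements than it shares with earlier children, so these children contribute at most $\ov(x)$. By Lemma~\ref{lem:basic}(iv), the other cut children have total size at most $\beta\log R/\log(D/2)=\rho\beta/K$, summed over all $x$. The new cost is therefore at most $(2+\rho/K)\beta$.
\end{proof}

Two unrelated nodes $x,y$ of one tree \emph{clash} if they have the same scale and $|S_x\cap S_y|\ge\frac12\max\{|x|,|y|\}$.

\begin{lemma}\label{lem:lp}
In polynomial time one can compute a power of two $Z\ge K$ and a $V$-forest $F$ without clashes, such that every set of $V$ is carried exactly $Z$ times and $\Phi(F)\le5Z(2K+4+3\rho)\beta$.
\end{lemma}

\begin{proof}
A \emph{star} $\sigma$ consists of a center $v\in V$ and at most $D$ distinct children $u\in V$ with $u\subset v$. Let $\phi_\sigma$ be the value of $K\unc+\psi$ at a node with this set and these children. There are polynomially many stars, say $s$. Minimize $\sum\phi_\sigma z_\sigma$ over $z\ge0$ subject to
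\[
\sum_{\sigma\text{ with center }v}z_\sigma=1,\qquad
\sum_{\sigma\text{ with child }v}z_\sigma\le1\qquad(v\in V).
\]
By Lemma~\ref{lem:degree}, the optimum is at most $(2K+3+3\rho)\beta$.

Let $Z$ be the least power of two that is at least $2Kms$. Take $\lfloor Zz_\sigma\rfloor$ copies of each star, and add at most $s$ childless stars so that each set is a center exactly $Z$ times. Create one node for each of these stars. Every set is requested as a child at most $Z$ times, so the requests can be served by distinct nodes. This gives a forest $F_0$ with $\Phi(F_0)\le Z(2K+4+3\rho)\beta$.

To remove the clashes, traverse a tree $T$ of $F_0$ in preorder. If the current node $y$ clashes with a node $x(y)$ that was already retained, cut $y$ from its parent and skip its subtree. Otherwise retain $y$. Let $T'$ consist of the retained nodes and, as leaves, the cut nodes.

An element of $S_y\cap S_{x(y)}$ is uncovered in $T'$ at $y$, and also at an earlier node, namely one in the subtree of $x(y)$. Counting the first uncovered occurrence of each element of the root, and then these later occurrences, gives $\cost(T')\ge|\text{root}|+\frac12\sum_{y\text{ cut}}|y|$. By Lemma~\ref{lem:basic}(ii),
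\[
\sum_{y\text{ cut}}|y|\le2\sum_{x\text{ retained}}\ov(x).
\]
Repeat this on the subtrees that were cut off and on the other trees. Every node is retained exactly once, so all the cut nodes together have size at most $2\cost(F_0)$.

Cutting $y$ from its parent $x$ raises $\unc(x)$ by at most $|y|$. It changes $\psi(x)$ only if $x$ and $y$ have the same scale, and then the new value is at most $\eta|x|\le|y|$. The final forest $F$ thus has $\Phi(F)\le\Phi(F_0)+4K\cost(F_0)\le5\Phi(F_0)$.
\end{proof}

Fix this forest $F$. Two children of the same scale as their parent would clash, because $\eta\le\frac14$. So the edges between nodes of equal scale partition the nodes into vertical paths, which we call \emph{runs}. A run $P$, which may be a single node, has a top set $t_P$ and a bottom set $b_P$. Nodes in different runs of the same scale are unrelated, and unrelated nodes of one tree and one class would clash. Hence
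\begin{equation}\label{eq:distinct}
\text{the runs that meet a given class lie in distinct trees of $F$.}
\end{equation}

Let $F'$ be a union of trees of $F$. We define a network with a hub $*$, two vertices $v^-,v^+$ for each $v\in V$, and the following arcs:
\begin{itemize}
\item $v^-\to v^+$, with lower bound $1$;
\item $u^+\to v^-$ for $u\subset v$, and $*\to v^-$;
\item $v^+\to *$, with cost $|v|$;
\item for each run $P$ of $F'$, a \emph{return arc} $t_P^+\to b_P^-$, with capacity $1$ and cost $|t_P|-|b_P|$.
\end{itemize}
Unspecified costs and lower bounds are zero, and unspecified capacities are infinite. Let $\chi(F')$ be the minimum cost of a feasible circulation.

\begin{lemma}\label{lem:reroute}
A spanning forest of cost at most $\cost(F')+\chi(F')$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Compute an integral optimal circulation, and call a run \emph{used} if its return arc carries flow. Without the hub and the return arcs the network is acyclic. The remaining flow therefore decomposes into chains $v_1\subset\dots\subset v_j$, which together cover $V$. Each chain starts at the hub or at the bottom of a used run, and ends at the hub or at the top of a used run. Each used run starts one chain and ends one chain. There are polynomially many chains, since $\chi(F')\le\sum_v|v|$.

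Delete the used runs from $F'$ and add each chain as a path of new nodes. The lowest node of a chain that starts at $P$ is the \emph{substitute} of the bottom of $P$. The highest node of a chain that ends at $P$ is the substitute of the top of $P$. Consider an edge of $F'$ between different runs. Its child is the top of a run; replace it by its substitute if that run is used. If its parent is the bottom of a used run, replace the parent by its substitute. If its parent is any other node of a used run, drop the edge.

The result is a spanning $V$-forest. Surviving nodes and substitutes of bottoms have the same values of $\unc$ as the corresponding nodes of $F'$. The other nodes of a chain contribute $|v_j|$ if it starts at the hub, and $|v_j|-|v_1|$ otherwise. Summed over the chains, this is the cost of the flow into the hub plus $\sum_{P\text{ used}}(|t_P|-|b_P|)$, which is $\chi(F')$.
\end{proof}

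\begin{lemma}\label{lem:sample}
If the trees of $F$ are put into $F'$ pairwise independently, each with probability $K/Z$, then $\E[\cost(F')+\chi(F')]\le8\Phi(F)/Z+16(1+\rho)\beta$.
\end{lemma}

\begin{proof}
We exhibit a fractional circulation. For every run $P$ of $F$, send $1/Z$ units from $b_P^-$ to $t_P^+$ through the sets of $P$. This meets all the lower bounds. Send $1/K$ units along every return arc. The run $P$ now leaves an excess
\[
\xi_P=\frac1Z-\frac{\one[P\text{ lies in }F']}{K}
\]
at $t_P^+$, and an excess $-\xi_P$ at $b_P^-$. The variable $\xi_P$ has mean $0$ and variance at most $1/(KZ)$.

Fix a class $C$. List the $n_C^t$ runs with top in $C$ in increasing order of their tops, and let $\Delta_C^t$ be the largest absolute value of an initial sum of the $\xi_P$ in this list. Cut the list into at most $n_C^t/(\zeta Z)+1$ blocks of at most $\zeta Z$ runs. By~\eqref{eq:distinct}, the sum over a block has variance at most $\zeta/K=\zeta^4$, so its expected absolute value is at most $\zeta^2$. Since $\xi_P\le1/Z$, the sum over an initial part of a block is at most $\zeta$, and at least the sum over the whole block minus $\zeta$. Consequently
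\[
\E\Delta_C^t\le\zeta+\Bigl(\frac{n_C^t}{\zeta Z}+1\Bigr)\zeta^2\le2\zeta+\frac{\zeta n_C^t}{Z}.
\]
Define $n_C^b$ and $\Delta_C^b$ in the same way using bottoms. The same bound holds for them.

Let $C$ be $v_1\subset\dots\subset v_j$ and let $\Delta_C=\Delta_C^t+\Delta_C^b$. Send $\Delta_C$ units from the hub along $v_1^-,v_1^+,\dots,v_j^-,v_j^+$ and back to the hub, adding to this flow the excess at each vertex that it passes. The amount carried always lies in $[0,2\Delta_C]$. Doing this for all classes gives a feasible circulation.

If $C$ contains $t_P$ or $b_P$, then $\|C\|\le2|b_P|$. By~\eqref{eq:classes}, the expected cost of the flow into the hub is therefore at most
\[
\sum_C2\|C\|\Bigl(4\zeta+\frac{\zeta(n_C^t+n_C^b)}Z\Bigr)\le16(1+\rho)\beta+\frac8Z\sum_P\zeta|b_P|.
\]
The return arcs have expected cost $\frac1Z\sum_P(|t_P|-|b_P|)$, and $\E\cost(F')=K\cost(F)/Z$. It remains to note that $\sum_x\psi(x)=\sum_P(|t_P|-|b_P|+\zeta|b_P|)$.
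\end{proof}

\begin{thmA}
For every $\eps>0$, MCRS has a deterministic polynomial-time approximation algorithm with ratio $\eps\log\min\{m,\wdt(M)\}+O_\eps(1)$.
\end{thmA}

\begin{proof}
Let $w=\wdt(M)$, and let $s\le\beta(M)$ be the largest size of a support. Partition the supports of size less than $s/w$ into at most $w$ chains. As paths, these cost at most $\beta(M)$ in total. The family $V$ of the remaining supports has $R\le\min\{m,w\}$ and $\beta(V)\le\beta(M)$.

Apply Lemma~\ref{lem:lp} to $V$ with $k=\lceil136/\eps\rceil$. Number the trees of $F$ by distinct elements of a field of characteristic two whose order is polynomially bounded and at least $Z$. Select tree $i$ when $ai+b$ lies in a fixed subset of density $K/Z$. For uniformly random field elements $a,b$, these choices are pairwise independent. Trying all pairs $(a,b)$, we obtain from Lemmas~\ref{lem:lp}--\ref{lem:sample} a spanning $V$-forest of cost at most $(80K+176+136\rho)\beta(V)$. Add the chains of small supports, and apply Lemma~\ref{lem:basic}(i) and Theorem~\ref{thm:equiv}. The ratio is at most $\eps\log R+80K+177$, and the running time is $N^{O(D)}$.
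\end{proof}

\section{Hardness Results}\label{sec:hard}

We reduce from constraint systems whose solutions look uniform to each single test. Throughout this section, $\delta=1/200$.

\begin{definition}
A \emph{system} over $\F_2^\ell$ is a nonempty list of \emph{tests}, all of the same arity, which is at most $9$. A test is a tuple of distinct variables with values in $\F_2^\ell$, together with a nonempty set of accepted value tuples. The system is \emph{evenly satisfiable} if there is a random assignment under which, for every test, the values of its variables are uniformly distributed over its accepted tuples. It is \emph{far from satisfiable} if every assignment fails at least a $\delta$ fraction of the tests.
\end{definition}

\begin{proposition}\label{prop:red}
There is a constant $c_0>0$ with the following property. Let $h\ge1$, and for $0\le s\le\log h$ let $\Psi_s$ be a system over $\F_2^{\ell_s}$ with $\tau_s$ tests. Put
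\[
\Lambda=\sum_s(s+1)^3\ell_s+h\sum_s2^{-s}(s+1)^2\log(2\tau_s).
\]
In time $2^{O(\Lambda)}$ one can compute a matrix $M$ of height $h+1$ and a number $\beta_0>0$ such that:
\begin{enumerate}
\item if all $\Psi_s$ are evenly satisfiable, then $\beta(M)\le\beta_0$;
\item if all $\Psi_s$ are far from satisfiable, then $\beta(M)\ge c_0(h+1)\beta_0$.
\end{enumerate}
\end{proposition}

The essential feature of $\Lambda$ is that the lengths $\ell_s$ are not multiplied by $h$. We first construct suitable systems and analyze the covering gadget. We then prove the proposition and deduce the theorem.

\subsection{Evenly Satisfiable Systems}

We use the linearity test~\cite{BLR} in the following standard form. If a map $H$ between finite $\F_2$-vector spaces violates $H(g)+H(g')=H(g+g')$ for a fraction $p<1/6$ of the pairs, then it differs from some linear map on at most a $2p$ fraction of the inputs.

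\begin{lemma}\label{lem:pcp}
Given a 3-CNF formula with $\nu$ clauses and an integer $K\ge1$, let $\ell=\lceil\nu/K\rceil$. In time $2^{O(\ell+K^3)}\nu^{O(1)}$ one can construct a system over $\F_2^\ell$ with $2^{O(K^3)}$ tests that is evenly satisfiable if the formula is satisfiable, and far from satisfiable otherwise.
\end{lemma}

\begin{proof}
Replace each clause $l_1\vee l_2\vee l_3$ by the following equations over $\F_2$ in six new bits:
\[
z=xy,\quad z'=x'y',\quad x=1+l_1,\quad y=1+l_2,\quad x'=z,\quad y'=1+l_3,\quad z'=0.
\]
Pack all the unknown bits, with padding, into $k=O(K)$ vectors $z_1,\dots,z_k\in\F_2^\ell$. Do this so that first factors, second factors, and products occupy corresponding coordinates of separate vectors. Group the linear equations $\ell$ at a time. We obtain $O(K)$ vector equations, each of which sets a sum of terms $z_i\circ z_j$ and $A_lz_i$ equal to a constant. Here $\circ$ is the coordinatewise product, and the $A_l$ are $O(K^2)$ matrices of size $\ell\times\ell$. Add two unknowns $z_{k+1},z_{k+2}$ that occur in no equation.

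Let $I$ consist of the symbols $i$, $(i,j)$, and $[l,i]$ for $i,j\le k+2$ and all $l$, together with $15$ \emph{spare} symbols. Then $|I|=O(K^3)$. For $y\in(\F_2^\ell)^I$ and $g\in\F_2^I$ write $\langle g,y\rangle=\sum_{\iota\in I}g_\iota y_\iota$. Under the substitution
\begin{equation}\label{eq:intended}
y_i=z_i,\qquad y_{(i,j)}=z_i\circ z_j,\qquad y_{[l,i]}=A_lz_i,
\end{equation}
the $e$-th equation reads $\langle\kappa_e,y\rangle=b_e$ for explicit $\kappa_e$ and $b_e$.

The system has a variable $H(g)$ for each $g\in\F_2^I$. It has a test for each choice of
\begin{itemize}
\item vectors $\alpha,\alpha'\in\F_2^{k+2}$ ending in $(1,0)$ and $(0,1)$ respectively, extended by zeros to $I$;
\item bits $\mu_l$ and $\xi_e$, for all $l$ and $e$;
\item vectors $g_1,\dots,g_5\in\F_2^I$ whose restrictions to the spare symbols are linearly independent.
\end{itemize}
Writing $\one_\iota$ for unit vectors, put $\kappa=\sum\alpha_i\alpha'_j\one_{(i,j)}+\sum\mu_l\alpha_i\one_{[l,i]}+\sum\xi_e\kappa_e$ and
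\[
d_1=H(g_1+\alpha)+H(g_1),\quad d_2=H(g_2+\alpha')+H(g_2),\quad d_3=H(g_3+\kappa)+H(g_3).
\]
The test accepts if
\begin{equation}\label{eq:test}
H(g_4)+H(g_5)=H(g_4+g_5)\quad\text{and}\quad d_3=d_1\circ d_2+\sum_l\mu_lA_ld_1+\sum_e\xi_eb_e.
\end{equation}
The vectors $\alpha,\alpha',\kappa$ vanish on the spare symbols and are nonzero, since $\kappa_{(k+1,k+2)}=1$. So the test has nine distinct variables. Its accepted tuples correspond bijectively to arbitrary values of the seven vectors $d_1,d_2,H(g_1),\dots,H(g_5)$.

Suppose that the formula is satisfiable. Fix a solution $z_1,\dots,z_k$, and choose $z_{k+1}$, $z_{k+2}$, and the spare entries of $y$ uniformly and independently. Define the rest of $y$ by~\eqref{eq:intended}, and let $H=\langle\cdot,y\rangle$. Every test accepts. The masks $z_{k+1},z_{k+2}$ make $(d_1,d_2)$ uniform. Given these masks, the spare entries make $(H(g_1),\dots,H(g_5))$ uniform. So the system is evenly satisfiable.

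Suppose that the formula is unsatisfiable. Fix $H$, and first let $g_1,\dots,g_5$ be unrestricted. If the first check in~\eqref{eq:test} fails with probability less than $1/100$, then $H$ agrees with some $\langle\cdot,y\rangle$ outside a $1/50$ fraction of the inputs. For this linear map, the difference between the two sides of the second check is a multilinear polynomial of degree at most two in the free bits of $\alpha,\alpha',\mu,\xi$. For $i,j\le k$, its coefficients at $\alpha_i\alpha'_j$, $\mu_l\alpha_i$, and $\xi_e$ are
\[
y_{(i,j)}+y_i\circ y_j,\qquad y_{[l,i]}+A_ly_i,\qquad\langle\kappa_e,y\rangle+b_e.
\]
These cannot all vanish, so the polynomial is nonzero with probability at least $1/4$. Each of the six queries of the second check is uniform, so $H$ fails it with probability at least $1/4-6/50$. In either case $H$ is rejected with probability at least $1/100$. The independence condition excludes a fraction less than $2^{-10}$ of the choices, so $H$ fails at least a $\delta$ fraction of the tests.
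\end{proof}

\subsection{Near-Partitions and Strategies}

Let $A_1,\dots,A_h$ be finite nonempty sets. A \emph{word} of length $i$, where $0\le i\le h$, is a sequence $x=((b_1,o_1),\dots,(b_i,o_i))$ with $b_j\in\{0,1\}$ and $o_j\in A_j$. A \emph{selector} $Y$ assigns an element $Y(x',b)\in A_j$ to each word $x'$ of length $j-1<h$ and each bit $b$. It \emph{reaches} $x$ if $Y(x_{<j},b_j)=o_j$ for all $j\le i$, where $x_{<j}$ is the prefix of length $j-1$. A uniformly random selector reaches $x$ with probability $\pi(x)=1/(|A_1|\cdots|A_i|)$. Thus, if $i<h$, the selectors that reach $x$ have two independent partitions, one for each value of the next bit.

There are too many selectors to use all of them as rows. Call a list of selectors \emph{$\eta$-faithful} if, for any three words (not necessarily distinct), the fraction of the list that reaches all three is between $1-\eta$ and $1+\eta$ times the corresponding probability for a uniform selector.

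\begin{lemma}\label{lem:faithful}
If there are at most $P$ words and $0<\eta<1$, then an $\eta$-faithful list of any prescribed length $L\ge P^9/\eta^2$ can be computed in time polynomial in $L$.
\end{lemma}

\begin{proof}
There are at most $P^3$ events $Q$ to consider. Those of probability zero never occur, and the others have probability $p_Q\ge P^{-3}$. After $t$ selectors have been chosen, let $\Delta_Q$ be the number of them in $Q$, minus $tp_Q$. Choose the next selector $Y$ so that $\sum_Q\Delta_Q(\one[Y\in Q]-p_Q)\le0$. This expression has mean zero, and its conditional expectations are explicit, so $Y$ can be found one entry at a time. Each step increases $\sum_Q\Delta_Q^2$ by at most $P^3$. At the end, $|\Delta_Q|/L\le\sqrt{P^3/L}\le\eta P^{-3}$.
\end{proof}

Let $x$ be a word of length $i$, and let $x_1,\dots,x_k$ be a list of words with prefix $x$. A \emph{strategy} specifies, for each $j>i$, a bit $b_j$ as a function of $o_{i+1},\dots,o_{j-1}$. Drawing the $o_j\in A_j$ uniformly and independently then extends $x$ to a word of length $h$. The strategy \emph{succeeds} if this word has some $x_l$ as a prefix. The next lemma says that a near-partition must essentially follow one strategy. Its constants do not depend on $h$.

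\begin{lemma}\label{lem:strategy}
Let $X(Y)$ be the number of indices $l$ such that $Y$ reaches $x_l$. Suppose that the average of $|X(Y)-\one[Y\text{ reaches }x]|$ over an $\eta$-faithful list is $e\,\pi(x)$, where $\eta\le1/20$. Then $\sum_l\pi(x_l)\le(1+3\eta+2e)\pi(x)$, and some strategy succeeds with probability at least $1-6\eta-39e$.
\end{lemma}

\begin{proof}
Let $\Pr$ and $\E$ refer to a uniform selector conditioned on reaching $x$.

\medskip
\noindent{\bf Claim.} \emph{For every word $x$ and every list of words with prefix $x$, some strategy fails with probability at most $3\,\E(X-1)^2$.}

\begin{proof}[Proof of the claim]
We use induction on $h-i$. The claim is clear if the list is empty or contains $x$. Otherwise write $X=X_0+X_1$ according to the first bit after $x$. The two summands depend on disjoint sets of entries of the selector, so they are independent. Let their means be $\mu_0$ and $\mu_1$, say with $\mu_0\ge\mu_1$. By integrality, $\E X_b^2\ge\mu_b$.

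If $\mu_0<\frac12$, then $X_b$ has variance at least $\mu_b/2$. With $\mu=\mu_0+\mu_1$ we get $\E(X-1)^2\ge\mu/2+(1-\mu)^2\ge7/16$, and there is nothing to prove. If $\mu_0\ge\frac12$, then
\[
\E(X-1)^2=\E(X_0-1)^2+\E X_1^2-2\mu_1(1-\mu_0)\ge\E(X_0-1)^2.
\]
In this case choose $b_{i+1}=0$, apply the inductive hypothesis to each extension of $x$ by a pair $(0,o)$, and average over $o\in A_{i+1}$.
\end{proof}

It remains to find a sublist with a small second moment. Let $\Pr'$ be the uniform measure on the faithful list, restricted to the selectors that reach $x$ and divided by $\pi(x)$. Let $\E'$ denote integration with respect to $\Pr'$. The total mass of $\Pr'$ is within $\eta$ of $1$, and $\E'|X-1|=e$. Faithfulness gives
\begin{equation}\label{eq:mean}
1-2\eta-e\le\E X\le1+3\eta+2e,
\end{equation}
and the upper bound is the first assertion of the lemma.

Let $Q_l$ be the event that $x_l$ is reached. The entries of the selector prescribed by $Q_l$ form a sequence, and those also prescribed by another word form an initial segment of it. The union of two such segments is the longer one. Hence, whenever $Q_j\cap Q_{j'}\ne\emptyset$,
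\begin{equation}\label{eq:three}
\Pr(Q_l\mid Q_j\cap Q_{j'})\le\Pr(Q_l\mid Q_j)+\Pr(Q_l\mid Q_{j'}).
\end{equation}
Scan the indices in order. Let $U_l$ count the events $Q_j$ that occur among the indices $j<l$ kept so far, and put $\kappa_l=\E[U_l\mid Q_l]$. Keep $l$ if $\kappa_l\le1$, and discard it otherwise. By~\eqref{eq:three},
\[
\E[U_l^2\mid Q_l]\le\kappa_l+2\sum_{j<l\text{ kept}}\Pr(Q_j\mid Q_l)(\kappa_l+\kappa_j)\le\kappa_l(2\kappa_l+3).
\]
The first two moments of $U_l\one_{Q_l}$ involve at most three words at a time. Faithfulness and the Cauchy--Schwarz inequality therefore give
\[
{\Pr}'(Q_l\text{ and }U_l>0)\ge\frac{(1-\eta)^2}{1+\eta}\cdot\frac{\kappa_l}{2\kappa_l+3}\Pr(Q_l)\ge\frac16\min\{\kappa_l,1\}\Pr(Q_l).
\]
A selector lies in at most $\max\{X-1,0\}$ of the events on the left. Summing over $l$, we obtain
\[
\sum_{l\text{ discarded}}\Pr(Q_l)+\sum_{j<l\text{ both kept}}\Pr(Q_j\cap Q_l)\le6e.
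\]
Let $X^*$ count the kept words that are reached. By the last inequality and~\eqref{eq:mean},
\[
\E(X^*-1)^2=1-\E X^*+2\sum_{j<l\text{ both kept}}\Pr(Q_j\cap Q_l)\le2\eta+13e.
\]
Now apply the claim to the kept words.
\end{proof}

\subsection{From Systems to Matrices}

We now prove Proposition~\ref{prop:red}. Fix the constants $\theta=\delta/144$ and $\eta=\theta/36$, and put $r_s=16(s+1)^2/(\delta\theta)$.

Let $\ell=\max_s\ell_s$, regard each $\F_2^{\ell_s}$ as a subset of $\F_2^\ell$, and choose $d$ with $8\ell\le2^d<16\ell$. The greedy Gilbert--Varshamov construction gives, in time $2^{O(\ell)}$, functions $\Enc(y)\colon\{0,1\}^d\to\{0,1\}$ for $y\in\F_2^\ell$, any two of which differ on at least a quarter of the inputs.

\medskip
\noindent{\bf Levels and players.}
The \emph{rank} of a level $j\in\{1,\dots,h\}$ is the largest $s$ such that $2^s$ divides $j$. Let $j$ have rank $s$. A \emph{player} of level $j$ is an $r_s$-tuple $t$ of tests of $\Psi_s$. A \emph{slot} of $t$ is a triple $o=(t,p,z)$, where $1\le p\le r_s$ and $z$ is a variable of the $p$-th test of $t$. The \emph{question} of this slot is $q(o)=(p,z)$. All players of a level have equally many slots, and the slots of one player have distinct questions. Let $O_j$ be the set of all slots of level $j$. A \emph{label} $\sigma$ of $t$ chooses an accepted tuple for each of the $r_s$ tests of $t$. It thus gives a value $\sigma(o)$ to each slot of $t$.

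\begin{lemma}\label{lem:players}
Let $j$ have rank $s$, let $\Psi_s$ be far from satisfiable, and let $b(q,\omega)$ be any bit-valued function of a question $q$ and a string $\omega\in\{0,1\}^d$. Call a player $t$ of level $j$ \emph{exceptional} if it has a label $\sigma$ such that $\Enc(\sigma(o))(\omega)=b(q(o),\omega)$ for more than a $1-\theta$ fraction of the pairs $(o,\omega)$ with $o$ a slot of $t$. Then the fraction of exceptional players is at most $\theta/(4(s+1)^2)$.
\end{lemma}

\begin{proof}
Let $H_p(z)\in\F_2^{\ell_s}$ be a value whose encoding is nearest to $b((p,z),\cdot)$. The encoding of any other value differs from this function on at least $1/8$ of the inputs. For a random player, count the indices $p$ such that $H_p$ fails its $p$-th test. This count is a sum of independent indicators, with mean at least $\delta r_s$. By Chebyshev's inequality, it is below $\delta r_s/2$ with probability at most $4/(\delta r_s)=\theta/(4(s+1)^2)$. Otherwise every label disagrees with the assignments $H_p$ in at least $\delta r_s/2$ of the at most $9r_s$ slots. It then disagrees with $b$ on at least a $\delta/144=\theta$ fraction of the pairs.
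\end{proof}

\noindent{\bf Tiles.}
An \emph{address} is a string $a\in\{0,1\}^{2h+d}$. The \emph{window} of a level $j$ of rank $s$ is the set of positions
\[
W_j=\{j+2^s,\dots,j+2^s+d-1\}.
\]
A \emph{tile} $u$ of depth $i\in\{0,\dots,h\}$ consists of a prefix $(a_1,\dots,a_i)$ and, for every $j\le i$, a player $t_j$ of level $j$ and a \emph{table} $f_j$. The table is a function of a slot $o$ of $t_j$ and an address $a$ with the given prefix. It is required to have the form
\[
f_j(o,a)=\Enc(\sigma(o))(a|_{W_j})
\]
for some label $\sigma$ of $t_j$. The tile records only the table, not the label. So the label of level $j$ is gradually forgotten as the prefix runs through $W_j$.

Write $u\prec v$ if $u$ is deeper than $v$, its prefix and its sequence of players extend those of $v$, and its tables on the common levels are restrictions of those of $v$. This is a strict partial order. Let $\lambda(u)$ be the product, over $j\le i$, of the fraction of labels of $t_j$ that induce $f_j$.

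\begin{lemma}\label{lem:count}
All tiles $u$ and their weights $\lambda(u)$ can be listed in time $2^{O(\Lambda)}$.
\end{lemma}

\begin{proof}
At most $h2^{-s}$ levels have rank $s$, so there are $2^{O(\Lambda)}$ choices of the depth $i$, the prefix, and the players. Fix these choices. Suppose that a level $j\le i$ has rank $s$ and that the prefix contains $p$ positions of $W_j$. Counting labels, and then counting table entries, shows that the logarithm of the number of possible $f_j$ is at most $9r_s\min\{\ell_s,2^{d-p}\}$.

For each $s$ and each $p<d$ there is at most one such level. Indeed, $p=0$ means $i-2^s<j\le i$, and $0<p<d$ means $j=i-2^s-p+1$. Hence the logarithm of the number of sequences of tables is at most
\[
\sum_s9r_s\Bigl((s+1)\ell_s+\sum_{p>s}2^{d-p}+h2^{-s}\Bigr)=O(\Lambda),
\]
where the last term accounts for the levels with $p=d$. The possible tables and their frequencies are found for each level separately, by running through the at most $2^{9r_s\ell_s}$ labels of its player.
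\end{proof}

A \emph{point} is a tuple $(a,o_1,\dots,o_h)$, where $a$ is an address and $o_j\in O_j$. Its \emph{type} is $(a,q)$, where $q=(q(o_1),\dots,q(o_h))$. The \emph{box} of a tile $u$ of depth $i$ is the set of points in which $a$ has the prefix of $u$ and $o_j$ is a slot of $t_j$ for all $j\le i$. Let $\mu(u)$ be the fraction of points in this box. The distinct boxes of a given depth partition the points, and the tiles with a given box have total weight $1$. Therefore
\begin{equation}\label{eq:mass}
\sum_u\lambda(u)\mu(u)=h+1.
\end{equation}

\noindent{\bf The ground set.}
For each tuple $q$ of questions, consider words and selectors over the sets $A_j=\{o\in O_j:q(o)=q_j\}$. Use Lemma~\ref{lem:faithful} to compute an $\eta$-faithful list $\mathcal Y_q$, of a length $2^{O(\Lambda)}$ that is the same for all $q$. For each point, of type $(a,q)$ say, and each entry $Y$ of $\mathcal Y_q$, create one element with type $(a,q)$ and selector $Y$. Let $\Omega$ be the set of these $2^{O(\Lambda)}$ elements. A uniform element and a uniform point have the same distribution of types.

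A tile $u$ of depth $i$ is \emph{present} at $(a,q)$ if $a$ has its prefix and each of its players $t_j$ has a slot $o_j$ with question $q_j$. These slots are unique, and they define the word
\[
x_u(a,q)=\bigl((f_1(o_1,a),o_1),\dots,(f_i(o_i,a),o_i)\bigr).
\]
Let $S_u\subseteq\Omega$ consist of the elements such that $u$ is present at their type $(a,q)$ and their selector reaches $x_u(a,q)$. If $u\prec v$ and $u$ is present, then $v$ is present and $x_v$ is a prefix of $x_u$. In particular, $S_u\subseteq S_v$.

Given its type, a uniform point has independent uniform slots $o_j\in A_j$. So it lies in the box of $u$ with conditional probability $\pi(x_u(a,q))$ if $u$ is present, and with conditional probability $0$ otherwise.

\begin{lemma}\label{lem:sound}
Suppose that all $\Psi_s$ are far from satisfiable. For every tile $v$ and every list of tiles $u_1,\dots,u_k\prec v$,
\[
\mathcal E:=\frac1{|\Omega|}\Bigl\|\one_{S_v}-\sum_l\one_{S_{u_l}}\Bigr\|_1\ \ge\ \frac{\theta}{164}\,\mu(v).
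\]
\end{lemma}

\begin{proof}
Let $v$ have depth $i$. At every type where $v$ is present, apply Lemma~\ref{lem:strategy} to $x_v$ and the words of those $u_l$ that are present. The resulting strategies define, on the box of $v$, bits $b_j$ for $j>i$ that depend only on the type and on $o_1,\dots,o_{j-1}$. Say that $u_l$ \emph{hits} a point of its box if its tables satisfy $f_j(o_j,a)=b_j$ at all its levels $j>i$. Let $G$ be the fraction of all points that are hit by some $u_l$. Averaging Lemma~\ref{lem:strategy} over the types gives
\begin{equation}\label{eq:avg}
G\ge(1-6\eta)\mu(v)-39\mathcal E,\qquad\sum_l\mu(u_l)\le(1+3\eta)\mu(v)+2\mathcal E.
\end{equation}

We now bound $G$ from above. If $u_l$ has depth $i'$, its \emph{guard} is the level $j$ of largest rank $s$ in $\{i+1,\dots,i'\}$. Since $j\pm2^s$ are divisible by $2^{s+1}$, we have $j-2^s\le i$ and $j+2^s>i'$. By the first inequality, $j$ is the first multiple of $2^s$ after $i$, so distinct guards have distinct ranks. By the second, the prefix of $u_l$ contains no position of $W_j$.

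Fix a guard $j$, of rank $s$. Partition the box of $v$ into \emph{fibers}, in each of which $o_j$ and $a|_{W_j}$ vary freely and all other coordinates are fixed. On a fiber, $b_j$ is a function of $q(o_j)$ and $a|_{W_j}$, so Lemma~\ref{lem:players} applies to it. Mark the points whose slot $o_j$ belongs to a player that is exceptional for their fiber. Over all guards, the fraction of marked points is at most
\[
\sum_{s\ge0}\frac{\theta\,\mu(v)}{4(s+1)^2}\le\frac\theta2\,\mu(v).
\]

Let $u_l$ have guard $j$. If its box meets a fiber for $j$, the intersection consists of all pairs $(o_j,a|_{W_j})$ with $o_j$ a slot of its player $t_j$. On these pairs its table is the encoding of a single label. So either all points of the intersection are marked, or $u_l$ hits at most a $1-\theta$ fraction of them. It follows that
\[
G\le\frac\theta2\,\mu(v)+(1-\theta)\sum_l\mu(u_l).
\]
Together with~\eqref{eq:avg}, this gives $41\mathcal E\ge(\theta/2-9\eta)\mu(v)=\theta\mu(v)/4$.
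\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:red}]
Let $T$ be the number of tiles, and let $Z=4T^2$. Give each tile $u$ exactly $\lceil Z\lambda(u)\rceil$ columns, and let $n$ be the total number of columns. The matrix $M$ has $n^2$ \emph{main rows} for each element of $\Omega$, and one \emph{private row} for each column. The support of a column of $v$ consists of the main rows of the elements of $S_v$, its own private row, and the private rows of all columns of tiles $u\prec v$.

These supports are distinct, and one is properly contained in another exactly when their tiles are related by $\prec$. So $M$ has height $h+1$. It has no zero row, because the tile of depth $0$ has $S_v=\Omega$. By Lemma~\ref{lem:count}, it is computed in time $2^{O(\Lambda)}$. Put $\beta_0=3Zn^2|\Omega|$.

Suppose first that all $\Psi_s$ are evenly satisfiable. For every level, of rank $s$ say, and every $p\le r_s$, independently draw an assignment that witnesses this for $\Psi_s$. Every player then receives a uniformly distributed label, and slots of one level with the same question receive the same value. For each prefix and each sequence of players of the same length, take the tile induced by these labels. Deleting the last bit and the last player defines a parent relation, which makes the chosen tiles a tree. A tile $u$ occurs in this tree with probability $\lambda(u)$.

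If a node $v$ of the tree has depth $i<h$, then the sets of its children partition $S_v$. To see this, take an element of $S_v$, with type $(a,q)$ and selector $Y$. All slots with question $q_{i+1}$ yield the same table bit $b$ at $a$. The element therefore lies in exactly one child, the one given by the bit $a_{i+1}$ and the player of the slot $Y(x_v(a,q),b)$. Thus every element of $\Omega$ is uncovered exactly once in the tree.

Take $Z$ independent trees of this kind. Assign to each node a column of its tile, using as many distinct columns as possible. The number of occurrences of $u$ has mean $Z\lambda(u)$ and variance at most $Z$. So the expected number of unused columns is at most $T(1+\sqrt Z)\le Z$. Fix an outcome with at most $Z$ unused columns, and add them as isolated nodes. In the resulting spanning forest, the main rows contribute at most $2Zn^2|\Omega|$ to the cost. By Lemma~\ref{lem:basic}(i), the same holds in some branching. In any branching the private rows contribute at most $n^2$. Hence $\beta(M)\le\beta_0$.

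Suppose now that all $\Psi_s$ are far from satisfiable, and let $B$ be any branching. If $x$ is a column of $v$, then the tiles of its children are all $\prec v$. Lemma~\ref{lem:sound} gives $\unc(x)+\ov(x)\ge n^2|\Omega|\,\theta\mu(v)/164$. By Lemma~\ref{lem:basic}(ii) and~\eqref{eq:mass},
\[
2\cost(B)\ge\sum_x\bigl(\unc(x)+\ov(x)\bigr)\ge\frac{\theta}{164}\,Zn^2|\Omega|(h+1).
\]
So we may take $c_0=\theta/984$.
\end{proof}

\subsection{The Two Lower Bounds}

\begin{thmB}
There is a constant $c>0$ for which the following holds.
\begin{enumerate}
\item For every sufficiently large fixed $h$, it is \np-hard to approximate $\gamma(M)$ within $ch$ on matrices of height $h$.
\item Under ETH, for every sufficiently small $\eps>0$, no algorithm approximates $\gamma(M)$ within $\eps\log N+O(1)$ in time $O(N^{c\eps^{-1/3}})$. In particular, no polynomial-time algorithm has ratio $o(\log N)$.
\end{enumerate}
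\end{thmB}

\begin{proof}
By Theorem~\ref{thm:equiv}, we may work with $\beta(M)$.

It is \np-hard to distinguish 3-colorable graphs, with parallel edges allowed, from graphs in which every 3-coloring leaves at least a $1/200$ fraction of the edges monochromatic~\cite{GS}. Regard the three colors as elements of $\F_2^2$, and each edge as a test that accepts its six proper colorings. In the first case, a proper coloring composed with a random permutation of the colors shows that the system is evenly satisfiable. In the second case it is far from satisfiable. Use this system as every $\Psi_s$ in Proposition~\ref{prop:red}, with $h-1$ levels. For fixed $h$, the quantity $\Lambda$ is logarithmic in the size of the graph. So the reduction takes polynomial time and has gap $c_0h$. This proves the first part.

For the second part, fix an integer $g\ge2$. Take a 3-CNF formula with $\nu$ clauses, where $\nu$ is sufficiently large in terms of $g$. Let $h=\lfloor\nu/g^4\rfloor$, and obtain $\Psi_s$ from Lemma~\ref{lem:pcp} with $K=g(s+1)^5$. Then
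\[
\Lambda\le\sum_{s\le\log h}\Bigl(\frac{\nu}{g(s+1)^2}+(s+1)^3\Bigr)+O\Bigl(hg^3\sum_{s\ge0}2^{-s}(s+1)^{17}\Bigr)=O(\nu/g).
\]
Each $\Psi_s$ is built in time $2^{O(\nu/g+g^3\log^{15}\nu)}$. Hence, for an absolute constant $c_1$, both $N$ and the time of the reduction are at most $2^{c_1\nu/g}$. The gap is at least $c_0\nu/g^4$.

Given a small $\eps$, choose $g=\lfloor(c_0/(2c_1\eps))^{1/3}\rfloor$. Then $\eps\log N+O(1)\le c_0\nu/(2g^4)+O(1)$, which is less than the gap for large $\nu$. An algorithm with this ratio and running time $O(N^t)$, where $t\ge1$, therefore decides satisfiability in time $O(2^{tc_1\nu/g})$. Under ETH this forces $t>\delta_0g/c_1=\Omega(\eps^{-1/3})$. Finally, a ratio $o(\log N)$ is at most $\eps\log N+O(1)$ for every $\eps>0$, so no fixed exponent $t$ suffices for it.
\end{proof}

\begin{remark}
Letting $k$ grow slowly with $N$ in Section~\ref{sec:alg} gives a ratio $o(\log N)$ in time $N^{O(\log N)}$. So the last statement of Theorem~\ref{thm:hard} cannot be strengthened to \np-hardness of every ratio $o(\log N)$, unless \np{} has quasi-polynomial-time algorithms.
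\end{remark}

\begin{remark}
When all rows may be split, the objective of Hajirasouliha and Raphael~\cite{HR} is the number $\gamma(M)-m$ of additional rows. An approximation of this number yields an approximation of $\gamma(M)$ with the same ratio. Theorem~\ref{thm:hard} therefore holds for their problem as well.
\end{remark}

\section{Conclusion}\label{sec:concl}

Assuming ETH, the polynomial-time approximability of MCRS is determined: the ratio $\eps\log N+O_\eps(1)$ is achievable for every $\eps>0$, and no ratio $o(\log N)$ is. Assuming only ${\sf P}\ne\np$, the best ratio for fixed height $h$ is $\Theta(h)$, and no constant ratio is possible in general.

Two quantitative questions remain open. The exponent of the running time needed for ratio $\eps\log N$ lies between $\Omega(\eps^{-1/3})$ and $2^{2^{O(1/\eps)}}$, and we do not know its true order. We have also not determined the best constant in the bound $\Theta(h)$.

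\end{document}
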